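\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\title{Counting TSS Graphs of Hadamard Matrices: Sylvester, Real and Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A Hadamard gate and an equal superposition of basis states determine a directed graph, called a TSS graph. Lewis, Pareek and Janjam found between 6 and 97 isomorphism classes of these graphs per matrix in small orders. We determine the sharp asymptotics in order $n=2^m$. The Sylvester matrix has $(37/630+o(1))n^3$ classes. The maximum is $(1/12+o(1))n^3$ for real matrices and for matrices with entries $\pm1,\pm\mathrm i$. It is $(1/6+o(1))n^3$ for general complex matrices, and sixth roots of unity suffice. We also determine, up to a polylogarithmic factor, which pairs of weight $s$ and Fourier sparsity $t$ belong to a Boolean function on $\F^m$. Let $2^v$ be the largest power of two dividing $s$. Apart from $t=n/2^v$, which always occurs, the product $(t-n/2^v)\min(s,n-s)$ must be at least $n/2$, and every pair for which it is at least $2^{15}m^7n$ occurs.
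\end{abstract}

\section{Introduction}

A Hadamard matrix of order $n$ is an $n\times n$ matrix $H$ with entries of modulus one such that
$$HH^*=nI_n.$$
We call it \emph{real} if the entries are $\pm1$, \emph{quaternary} if they lie in $\{\pm1,\pm\mathrm i\}$, and \emph{complex} if there is no restriction. It is \emph{normalized} if its first row and column consist of ones. For $n=2^m$, the Sylvester matrix $W_n=((-1)^{a\cdot x})_{a,x\in\F^m}$ is, up to scale, the Hadamard gate on $m$ qubits. It acts as the Fourier transform $\hat f(a)=\sum_x f(x)(-1)^{a\cdot x}$.

Lewis, Pareek and Janjam \cite{LPJ} applied the Topological Structure of Superpositions (TSS) framework of \cite{LPKJ} to fifteen small Hadamard matrices. They counted isomorphism classes by computer, noticed that degree polynomials separated all the classes in their data, and concluded that real and complex matrices give similar graphs. We ask how many classes there are as the order grows, and which ones occur. This requires exact control of the cancellations in $H\one_S$ for a set $S$ of basis states. Three lines of earlier work bear on that problem.

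\begin{itemize}
\item \textbf{Uncertainty principles.} A nonzero function on a finite abelian group of order $n$ satisfies $|\supp f|\,|\supp\hat f|\ge n$ (Donoho and Stark \cite{DS}; see \cite[Theorem 3.1]{WW}). The attainable pairs of support sizes have been studied for functions with arbitrary complex values \cite{KPR}. Our inputs take only the values $0$ and $1$.
\item \textbf{Granularity.} Gopalan et al.\ \cite{GOSSW} showed that a Boolean function with few nonzero Fourier coefficients has all its coefficients divisible by a large power of two. The inequality $t\ge n/2^v$ used below is essentially theirs. Further inequalities involving weight and sparsity appear in \cite{CMMMPS}.
\item \textbf{Sizes of Walsh supports.} The Walsh support of the Boolean function $\one_S$ is $\supp\hat\one_S$, with $0$ removed when $|S|=n/2$. Balanced functions with the largest possible Walsh support were constructed in \cite{CM,LW,CMB}. Jauberty and M\'eaux \cite{JM} determined all possible sizes of a Walsh support, and M\'eaux \cite{Me} studied how the support changes when a function is altered on a small set.
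\end{itemize}

The closest of these to our work is \cite{JM}, which classifies the size of the support alone. We prescribe that size together with the weight, and then also the intersection of the two supports. We know of no earlier description of either joint range.

\subsection{Graph-Theoretic Description of TSS Graphs}

Index the rows and columns of $H$ by the same set of $n$ basis states. An \textbf{input} is a nonempty set $S$ of states, and its \textbf{output} is $T=\supp(H\one_S)$. The \textbf{TSS graph} $G_S$ has vertex set $S\cup T$ and edge set $S\times T$. The paper \cite{LPJ} describes its graphs by a procedure, and this is our formal reading of it. Table~\ref{tab:four} and Section~\ref{sec:inv} compare this reading with the figures reported there.

\begin{itemize}
\item \textbf{Type.} The type of $S$ is $(s,t,r)=(|S|,|T|,|S\cap T|)$. Its four \textbf{cells} are
$$r,\qquad s-r,\qquad t-r,\qquad n-s-t+r,$$
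the sizes of the four parts into which $S$ and $T$ divide the states.
\item \textbf{Class number.} We write $\kappa(H)$ for the number of isomorphism classes among the graphs $G_S$. By Proposition~\ref{prop:type}, it equals the number of types that occur.
\item \textbf{Convergence.} Following \cite{LPJ}, an input is convergent if $t<s$.
\end{itemize}

\subsection{Summary of the Matrix Analysis}

Table~\ref{tab:four} lists the classes of $W_4$, which can be checked by hand. Its 15 inputs and 6 classes match the smallest counts in \cite{LPJ}. Table~\ref{tab:main} shows the asymptotic counts proved in Section~\ref{sec:results}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
\textbf{Type} & $(1,4,1)$ & $(2,2,0)$ & $(2,2,1)$ & $(2,2,2)$ & $(3,4,3)$ & $(4,1,1)$\\\hline
\textbf{Number of inputs} & 4 & 1 & 4 & 1 & 4 & 1\\\hline
\end{tabular}
\caption{The isomorphism classes of $W_4$.}\label{tab:four}
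\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
\textbf{Matrices of order $n=2^m$} & \textbf{Number of classes} & \textbf{Error term}\\\hline
Sylvester & $37n^3/630$ & $O(n^{8/3}\log^2n)$\\\hline
Real (maximum) & $n^3/12$ & $O(n^{20/7})$\\\hline
Quaternary (maximum) & $n^3/12$ & $O(n^{20/7})$\\\hline
Complex (maximum) & $n^3/6$ & $O(n^{20/7})$\\\hline
\end{tabular}
\caption{Class numbers (Theorems~\ref{thm:syl} and~\ref{thm:max}).}\label{tab:main}
\end{table}

\section{Methodology}

Throughout this section $n=2^m$ and $w=m+2048$. We write $v=v(s)$ for the exponent of $2$ in $s$, and $\delta_y$ for the indicator of the point $y$. An input of prescribed type is built in five steps.
\begin{enumerate}
\item Divide the columns into \emph{fibres} and the rows into \emph{slices}, so that slices can be controlled separately.
\item Construct small signed sets whose transforms vanish exactly on a given subspace.
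\item Choose a \emph{core}, which fixes $s$ modulo a power of two.
\item Switch on further slices until there are exactly $t$ outputs.
\item Adjust $s$ and $r$ by changes that leave $T$ fixed.
\end{enumerate}

\subsection{Fibres and Slices}

Write $m=c+\ell$ with $c\ge2$. Put $X=\F^c$, $Y=\F^\ell$, $P=2^c$ and $L=2^\ell$. For each $y\in Y$, let $K_y$ be a Hadamard matrix indexed by $X$ whose row $0$ consists of ones. Define
\begin{equation}\label{eq:H}
H\big((a,b),(x,y)\big)=(-1)^{b\cdot y}K_y(a,x),\qquad a,x\in X,\quad b,y\in Y.
\end{equation}
Summing first over $x$ and then over $y$ shows that the rows are orthogonal. This is a case of the generalized tensor product \cite{HS,Di}.

The \emph{fibre} $y$ is the set of columns $X\times\{y\}$, and the \emph{slice} $a$ is the set of rows $\{a\}\times Y$. A fibre is \emph{ordinary} if $K_y=W_P$. If all fibres are ordinary, then $H=W_n$. An input is a family of subsets $S_y\subseteq X$, and $F=H\one_S$ is given by
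\begin{equation}\label{eq:F}
F(a,b)=\sum_y(-1)^{b\cdot y}(K_y\one_{S_y})(a),\qquad F(0,b)=\sum_y(-1)^{b\cdot y}|S_y|.
\end{equation}
A slice is \emph{mixed} if it meets both $T$ and the complement of $T$.

We use ordinary fibres in two ways. A \emph{full fibre}, $S_y=X$, adds $\pm P$ to the entries of slice $0$ and affects no other slice. A \emph{half fibre} of direction $\alpha\ne0$ and sign $\varepsilon$ is $S_y=\{x:(-1)^{\alpha\cdot x}=\varepsilon\}$. Its transform is $\frac P2(\delta_0+\varepsilon\delta_\alpha)$.

A \emph{signed set} is a function $g:Y\to\{0,\pm1\}$. To \emph{install} $g$ in slice $\alpha\neq0$, place a half fibre of direction $\alpha$ and sign $g(y)$ at each $y\in\supp g$. This adds $\frac P2\hat g(b)$ to $F(\alpha,b)$, adds multiples of $P/2$ to slice $0$, and changes nothing else. It is the familiar concatenation of affine functions, as in the Maiorana--McFarland construction \cite{McF}.

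Different signed sets must use different fibres. Translating $g$ changes $\hat g$ only by signs, and counting the forbidden translations gives the following \emph{placement rule}: if $k$ fibres are occupied and $k\,|\supp g|<L$, then some translate of $g$ avoids them.

\subsection{Signed Sets with a Prescribed Zero Set}

Like the constructions in \cite{Me}, the next lemma alters a function with known spectrum on a small set. Here the starting function is a bent function \cite{Ro} on a very small subspace.

\begin{lemma}\label{lem:notch}
Let $Z\subseteq Y$ be a subspace of codimension $d\ge11$. There is a signed set $g$ with $|\supp g|\le5m^2$ such that $\hat g(b)=0$ if and only if $b\in Z$.
\end{lemma}

\begin{proof}
Let $Y'=Z^\perp$, which has dimension $d$. Let $q=2^k$ satisfy $d<q\le2d$. Since $d\ge11$, we have $q^2\le4d^2\le2^{d-2}$. Choose a subspace $Y''\subset Y'$ of dimension $2k$. In coordinates on $Y''$, put
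$$\beta(u)=(-1)^{u_1u_2+\dots+u_{2k-1}u_{2k}},$$
and extend $\beta$ by zero to $Y$. Its transform is a product of $k$ sums in two variables, each equal to $\pm2$. Thus $\hat\beta(b)=\pm q$ for every $b$, and $\hat\beta(b)=q$ when $b\perp Y''$.

The set $Y'\setminus Y''$ has at least $3q^2$ points and contains more than half of $Y'$, so it lies in no affine hyperplane of $Y'$. As $q\ge d+1$, it contains a set $B$ of exactly $q$ points whose affine span is $Y'$. Let $g=\beta-\one_B$. This is a signed set with $q^2+q\le5m^2$ points.

If $b\in Z$, then $\hat g(b)=q-q=0$. Conversely, suppose $\hat g(b)=0$. Then $|\hat\one_B(b)|=q=|B|$, so $b\cdot y$ is constant on $B$. It is therefore constant on $Y'$, which means $b\in Z$.
\end{proof}

We call such a $g$, or any translate of it, a \emph{notch} for $Z$.

\subsection{Cores}

\begin{definition}
A \emph{core for $s$} consists of a set $Y_0\subseteq Y$ containing all non-ordinary fibres, subsets $S_y\subseteq X$ for $y\in Y_0$, and a set of slices $A\subseteq X$ containing $0$. The function $F_0$ obtained from these subsets by \eqref{eq:F} must satisfy:
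\begin{itemize}
\item[(C1)] $F_0(0,0)\equiv s\pmod{P/2}$;
\item[(C2)] $F_0(0,b)\not\equiv0\pmod{P/2}$ for all $b\ne0$;
\item[(C3)] $F_0$ vanishes on every slice outside $A$.
\end{itemize}
We write $\mu$ for the number of slices in $A\setminus\{0\}$ on which $F_0$ has a zero.
\end{definition}

Condition (C2) ensures that adding full or half fibres never creates a zero in slice $0$ away from $b=0$.

\begin{lemma}\label{lem:core}
Suppose all fibres are ordinary, $P\ge20m^2$, $L\ge25m^2$ and $\ell\ge11$. Every $s\in\{1,\dots,n\}$ has a core with $\mu=0$ and $|Y_0|\le25m^2$, in which either $|A|=P/2^v$ or $|A|\le20m^2$. Moreover,
\begin{equation}\label{eq:A}
n/2^v\le|A|L\le n/2^v+20m^2L.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $P/2$ does not divide $s$. The least nonnegative residue $\rho$ of $s$ modulo $P/2$ is then an odd multiple of $2^v$. Choose a subspace $J\subset X$ of size $2^v$, and fill one fibre with $\rho/2^v$ cosets of $J$. The transform of this subset of $X$ vanishes outside $J^\perp$ and is an odd multiple of $2^v$ on $J^\perp$. Also $F_0(0,b)=\pm\rho$. So $A=J^\perp$ works, and $|A|L=n/2^v$.

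Now suppose that $P/2$ divides $s$. Let $h$ be the power of two with $10m^2<h\le20m^2$. Choose a subspace $J\subset X$ of size $P/h$, and put $A=J^\perp$, so that $|A|=h$. Let $p$ be a notch for $\{0\}$. Put $S_y=J$ where $p(y)=1$, and $S_y=X\setminus J$ where $p(y)=-1$. For each $a\in A\setminus\{0\}$, use one further fibre as a half fibre of direction $a$. At most $25m^2$ fibres are used. Condition (C3) holds, and
$$F_0(0,b)\equiv|J|\,\hat p(b)\pmod{P/2},\qquad F_0(a,b)=|J|\,\hat p(b)\pm P/2\quad(a\in A\setminus\{0\}).$$
We have $|J|\,|\hat p(b)|\le5m^2P/h<P/2$, and $\hat p$ vanishes exactly at $0$. This gives (C1), (C2) and $\mu=0$. Finally, \eqref{eq:A} holds because $n/2^v\le2L$.
\end{proof}

\subsection{Prescribing the Number of Outputs}

\begin{lemma}\label{lem:complete}
Let $\ell\ge11$, and take a core for $s$. Suppose that
$$(|A|+w)L\le t\le n-\mu L.$$
Let $t_0$ be $L$ plus the number of nonzero values of $F_0$ outside slice $0$. Put
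$$N=\lceil(t-t_0)/L\rceil,\qquad M=|Y_0|+N+5m^2w,$$
and suppose that $5m^2M<L$. Then the core extends to an input $S^1$, contained in a set $Y_1\supseteq Y_0$ of at most $M$ fibres, with these properties:
\begin{enumerate}
\item $|S^1|\equiv s\pmod P$;
\item its output $T$ has exactly $t$ elements, and at most $\mu+w$ slices are mixed;
\item adding any full fibres outside $Y_1$ leaves $T$ unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(|A|-\mu)L\le t_0\le|A|L$, we have $w\le N\le P-|A|$. Choose $N$ slices outside $A$.

The integer $z=NL-(t-t_0)$ lies in $[0,L)$. It is a sum of at most $2047$ copies of $2^{\ell-11}$ and at most $\ell-11$ smaller powers of two. Write this as $z=2^{i_1}+\dots+2^{i_k}$, where $k<w\le N$. In the first $k$ chosen slices, install notches for subspaces of dimensions $i_1,\dots,i_k$. In each of the others, install a single point.

In the last slice we may replace the single point by the function $(-1)^{u_1u_2}$ on a two-dimensional subspace. Its transform also has no zero, and the replacement adds three half fibres. By (C1), one of the two choices gives $|S^1|\equiv s\pmod P$. At most $|Y_0|+N+5m^2k+3\le M$ fibres are used in total, so the placement rule applies at every step.

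Now add any full fibres outside $Y_1$. Slice $0$ has no zero: this follows from (C2) for $b\ne0$, and $F(0,0)$ is the positive size of the input. The other slices of $A$ carry the values of $F_0$. The $N$ chosen slices contain exactly $z$ zeros, in positions fixed by the notches. All remaining slices vanish. So the output is independent of the full fibres and has $t_0+NL-z=t$ elements. At most $\mu+k$ slices are mixed.
\end{proof}

\subsection{Prescribing the Number of Self-Loops}

The number $r$ depends on how rows are matched with columns. Suppose $c\le\ell$, and write $y=(y_1,y_2)$ with $y_1\in\F^c$ and $y_2\in\F^{\ell-c}$. We declare that
\begin{equation}\label{eq:match}
\text{column }\big(x,(y_1,y_2)\big)\quad\text{and}\quad\text{row }\big(y_1,(x+y_1,y_2)\big)
\end{equation}
belong to the same basis state, namely the bit string $(x,\,x+y_1,\,y_2)$. The dot product of two such strings is
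$$y_1'\cdot x+(x'+y_1')\cdot y_1+y_2'\cdot y_2.$$
This is the exponent $a\cdot x+b\cdot y$ for the row of the primed state and the column of the unprimed one. So when all fibres are ordinary, we recover $W_n$ with its standard labelling. Under \eqref{eq:match}, the fibre $(y_1,y_2)$ lies inside the slice $y_1$.

\begin{lemma}\label{lem:overlap}
Let $m$ be sufficiently large and $n^{1/4}\le P\le n^{3/7}$. Take a core for $s$ with $|A|\le P/2$ and $|Y_0|\le P/4$, and put
$$\Delta=(\mu+3m)L+2P^2.$$
If $t\ge|A|L+\Delta$ and all four cells of $(s,t,r)$ are at least $\Delta$, then some input has type $(s,t,r)$.
\end{lemma}

\begin{proof}
\emph{Enlarging the core.} Choose $2c$ distinct elements $\gamma_i,\alpha_i\in X\setminus A$, for $0\le i<c$, such that $y^{(i)}=(\gamma_i,0)\notin Y_0$. Choose a subspace $Z_i\subseteq\alpha_i^\perp\subset\F^c$ of dimension $i$. Put a half fibre of direction $\alpha_i$ and sign $\varepsilon_i$ at $y^{(i)}$. Then install a notch for $Z_i\times\{0\}$ in slice $\gamma_i$.

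For large $m$, we have $\ell-c\ge11$, at most $P/2$ fibres are now occupied, and $10m^2P<L$. So the notches exist and can be placed. Add the $2c$ new slices to $A$. The result is a core for $s$ with $|A|+2c$ slices, in which $\mu$ has increased by $c$.

For large $m$ we also have $2c+w\le3m$, and the hypotheses give $|A|L+\Delta\le t\le n-\Delta$. Lemma~\ref{lem:complete} therefore applies, with $M\le P/2+P+5m^2w\le2P$. Let $S^1$, $Y_1$ and $T$ be as in that lemma.

\emph{Fixing $r$ modulo $P$.} Changing $\varepsilon_i$ negates $F$ on slice $\alpha_i$ and changes no other value. It thus preserves $T$ and $|S^1|$. The fibre $y^{(i)}$ lies in slice $\gamma_i$. By \eqref{eq:match}, its states outside $T$ are those with $x\in\gamma_i+Z_i$. There are $2^i$ of them, and $\alpha_i\cdot x$ is constant on them. So the half fibre at $y^{(i)}$ meets $T$ in $P/2$ or $P/2-2^i$ states, according to $\varepsilon_i$. By binary expansion, we can choose the signs so that $|S^1\cap T|\equiv r\pmod P$.

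\emph{Adding full fibres.} Let $E$ be the union of the fibres in $Y_1$ and the mixed slices. It is a union of fibres, it contains $S^1$, and $|E|\le\Delta$. Each fibre outside $E$ is contained in $T$ or disjoint from $T$. Fill
$$\frac{r-|S^1\cap T|}{P}\ \text{ fibres of the first kind and }\ \frac{s-r-|S^1\setminus T|}{P}\ \text{ of the second.}$$
Both numbers are integers, and they are nonnegative because $r\ge\Delta$ and $s-r\ge\Delta$. There are enough fibres because $r\le t-\Delta$ and $s-r\le n-t-\Delta$. The output is still $T$, so the type is $(s,t,r)$.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Graph Invariants and Isomorphism Classes}\label{sec:inv}

We begin with an elementary fact, valid in every order. It explains why the degree polynomial $\sum_u\xi^{\mathrm{out}(u)}\eta^{\mathrm{in}(u)}$ separated all the classes in \cite{LPJ}.

\begin{proposition}\label{prop:type}
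Two TSS graphs are isomorphic if and only if they have the same type, and this holds if and only if they have the same degree polynomial. A graph of type $(s,t,r)$ has $st$ edges and $r$ self-loops. It has $s+t-2r+\min(r,1)$ strongly connected components and $\sum_{k=2}^r\binom rk(k-1)!$ simple cycles of length at least two.
\end{proposition}

\begin{proof}
The set $T$ is nonempty because $H$ is invertible. So $S$ is the set of vertices of positive out-degree, and $T$ is the set of vertices of positive in-degree. Hence the degree polynomial determines the type. For two inputs of equal type, any bijection matching the three parts $S\cap T$, $S\setminus T$ and $T\setminus S$ is an isomorphism. Isomorphic graphs have equal degree polynomials. The counts follow because every cycle lies in $S\cap T$, which induces a complete digraph with loops.
\end{proof}

For $r=5,6,7$ the cycle counts are $84$, $409$ and $2365$. The first and last are plateaus reported in \cite{LPJ}. The middle plateau is given there as $412$, which our definition does not reproduce.

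\subsection{Correlation Between Input Size and Output Size}

For $W_n$, the numbers $s$ and $t$ are the weight and the Fourier sparsity of $\one_S$.

\begin{theorem}\label{thm:pairs}
Let $n=2^m$, $1\le s<n$ and $1\le t\le n$. Put
$$s^*=\min(s,n-s),\qquad e=t-n/2^{v(s)}.$$
\begin{enumerate}
\item[(a)] If some $S\subseteq\F^m$ has $|S|=s$ and $|\supp\hat\one_S|=t$, then $e=0$ or $e\,s^*\ge n/2$.
\item[(b)] If $e=0$ or $e\,s^*\ge2^{15}m^7n$, then such a set $S$ exists.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
We use two facts about Reed--Muller codes. A nonzero polynomial function of degree at most $u$ on $\F^m$ has at least $2^{m-u}$ nonzero values. If it has fewer than $\frac32\,2^{m-u}$, then it is the indicator of an affine subspace of codimension $u$. See \cite[Chapter 13]{MS} for the minimum weight and its equality case, and \cite{BS} for the gap above it.

Let $F=\hat\one_S$. For $a\in\{0,1\}^m$ we have $(-1)^{a\cdot x}=\prod_{i:x_i=1}(1-2a_i)$. Therefore
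$$F(a)=\sum_{I\subseteq\{1,\dots,m\}}c_I\prod_{i\in I}a_i,\qquad 2^{|I|}\mid c_I.$$
Let $2^u$ be the largest power of two dividing all values of $F$. Then $u\le v$, since $F(0)=s$. By M\"obius inversion, $2^u$ divides every $c_I$. So $F/2^u$ reduces modulo $2$ to a nonzero polynomial of degree at most $u$, whose support lies in $T$. This gives $t\ge n/2^u\ge n/2^v$, so $e\ge0$.

Suppose that $0<e<n/(2s^*)$. Since $2^v$ divides $s^*$, we get $t<\frac32\,n/2^v$. Hence $u=v$, and the support of the polynomial is an affine subspace of codimension $v$. It contains $0$, because $s/2^v$ is odd. Write it as $J^\perp$. Exactly $e$ points of $T$ lie outside $J^\perp$.

Take one such point $a_0$, and choose $z\in J$ with $a_0\cdot z=1$. The function $f=\one_S-\one_{S+z}$ has at most $2s^*$ nonzero values. Its transform is $2F(a)$ where $a\cdot z=1$, and zero elsewhere. Thus $\hat f$ is nonzero and is supported in $T\setminus J^\perp$. The Donoho--Stark inequality gives $2s^*e\ge n$, a contradiction.
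\end{proof}

\begin{proof}[Proof of (b)]
If $e=0$, take $s/2^v$ cosets of a subspace $J$ of size $2^v$. Their number is odd, so the output is exactly $J^\perp$.

Otherwise $2^m\ge e\ge2^{16}m^7$. This forces $m\ge46$, and hence $w\le46m\le m^2$. Let $L$ be the power of two with
$$\frac e{44m^2}<L\le\frac e{22m^2},$$
and let $P=n/L$. Then $L>1400m^5$ and $22m^2\le P<44m^2n/e$. Take the core from Lemma~\ref{lem:core}, for which $t_0=|A|L$. By \eqref{eq:A},
$$wL\le2m^2L\le t-t_0\le e<44m^2L.$$
So in Lemma~\ref{lem:complete} we have $N\le44m^2$ and $M\le69m^2+230m^3\le232m^3$. In particular $5m^2M\le1160m^5<L$, and the lemma applies. Moreover,
$$PM\le10208\,m^5n/e\le s^*.$$
Thus $(s-|S^1|)/P$ is a nonnegative integer, and it is at most $(n-s^*)/P\le L-M$. Adding this many full fibres outside $Y_1$ gives the required set.
\end{proof}

The factor $m^7$ cannot be replaced by $o(m)$. A set of $s=2\lfloor m/2\rfloor$ points lies in an affine hyperplane, with normal vector $\alpha\ne0$, say. Then $F(a+\alpha)=\pm F(a)$, so $t$ is even. Hence $(s,n-1)$ does not occur, although for this pair $e\,s^*\ge(n/2-1)(m-1)$.

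\subsection{The Classes of the Sylvester Matrix}

Call an integer triple $(s,t,r)$ \emph{admissible} if $s\ge1$, its four cells are nonnegative, and $t\ge n/2^{v(s)}$.

\begin{theorem}\label{thm:syl}
Every type of $W_n$ is admissible. There is an absolute constant $C$ such that an admissible triple occurs whenever $t-n/2^{v(s)}$ and all four cells are at least $Cm^2n^{2/3}$. Consequently,
$$\kappa(W_n)=\frac{37}{630}\,n^3+O(n^{8/3}\log^2n).$$
\end{theorem}

\begin{proof}
Admissibility follows from Theorem~\ref{thm:pairs}(a), and is immediate for $s=n$.

For the second assertion, enlarging $C$ lets us assume that $m$ is large. The hypothesis forces $s$ to be even. Take $c=\lfloor m/3\rfloor$. The core from Lemma~\ref{lem:core} has $|A|\le P/2$, $|Y_0|\le P/4$ and $\mu=0$. In Lemma~\ref{lem:overlap} we then have $\Delta=O(mn^{2/3})$, and \eqref{eq:A} gives $|A|L\le n/2^v+O(m^2n^{2/3})$. So that lemma realizes the triple.

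Requiring a given cell, or $t-n/2^{v(s)}$, to have a fixed value leaves $O(n^2)$ triples. Hence all but $O(m^2n^{8/3})$ admissible triples occur. Appendix~\ref{app} shows that there are $\frac{37}{630}n^3+O(n^2)$ admissible triples.
\end{proof}

Counting only the admissible triples with $t<s$, as is also done in Appendix~\ref{app}, gives the following.

\begin{corollary}\label{cor:conv}
The matrix $W_n$ has $\frac{19}{840}n^3+O(n^{8/3}\log^2n)$ convergent classes. Their share of all classes tends to $57/148$.
\end{corollary}

\subsection{Real Versus Complex Matrices}

\begin{theorem}\label{thm:max}
Let $n=2^m$.
\begin{enumerate}
\item[(a)] The maximum of $\kappa(H)$ over real Hadamard matrices of order $n$ is $n^3/12+O(n^{20/7})$. The same holds for quaternary matrices.
\item[(b)] The maximum over complex Hadamard matrices of order $n$ is $n^3/6+O(n^{20/7})$.
\end{enumerate}
The lower bounds are achieved by normalized matrices, with entries $\pm1$ in (a) and sixth roots of unity in (b).
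\end{theorem}

\begin{proof}
\emph{Upper bounds.} For a given $s$, there are $(s+1)(n-s+1)$ triples with nonnegative cells. Summing over all $s$ gives $n^3/6+O(n^2)$, and summing over even $s$ gives $n^3/12+O(n^2)$. Each of $\pm1,\pm\mathrm i$ is congruent to $1$ modulo $1+\mathrm i$ in $\mathbb Z[\mathrm i]$, so a sum of an odd number of them is nonzero. For real and quaternary matrices, an odd $s$ therefore allows only the type $(s,n,s)$. This proves both upper bounds.

\emph{The matrices.} Let $m$ be large. Put $k=\lfloor m/7\rfloor$, $Q=2^k$ and $c=3k$, so that $P=Q^3$. Write elements of $X$ as $x=(x_0,x_1,x_2)$ with $x_i\in\F^k$. Let $\theta=-1$ in case (a) and $\theta=\exp(2\pi\mathrm i/3)$ in case (b). For each $0\le j<Q$, choose $B_j\subset\F^k$ of size $j$, and define
$$\varphi_j(x_1,x_2)=\one_{B_j}(x_1)+\theta\,\delta_0(x_2).$$
The nonzero values of $\varphi_j$ are $\pm1$ in case (a). In case (b) they are sixth roots of unity, since $1+\theta=\exp(\pi\mathrm i/3)$. The transform $\hat\varphi_j(a_1,a_2)$ vanishes unless $a_1=0$ or $a_2=0$. The set $R_j=\{0\}\times\supp\varphi_j\subset X$ has size
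\begin{equation}\label{eq:R}
|R_j|=\begin{cases}Q(j+1)-2j&\text{in case (a)},\\ Q(j+1)-j&\text{in case (b)}.\end{cases}
\end{equation}
Let $\psi_j$ equal $\varphi_j$ on its support and $1$ elsewhere. Put
$$K^{(j)}(a,x)=\begin{cases}(-1)^{a\cdot x}&\text{if }a_0=0,\\ (-1)^{a\cdot x}\,\psi_j(x_1,x_2)&\text{if }a_0\ne0.\end{cases}$$
Rows with different $a_0$ are orthogonal by summation over $x_0$. Distinct rows with equal $a_0$ are orthogonal because $|\psi_j|=1$. So $K^{(j)}$ is a Hadamard matrix, and its row $0$ consists of ones. For $a_0\ne0$ we have $(K^{(j)}\one_{R_j})(a)=\hat\varphi_j(a_1,a_2)$. Hence $K^{(j)}\one_{R_j}$ is supported in
$$A^*=\{a:\ a_0=0\text{ or }a_1=0\text{ or }a_2=0\},\qquad|A^*|\le3Q^2.$$

Reserve $Q$ nonzero elements of $Y$, and assign the matrices $K^{(0)},\dots,K^{(Q-1)}$ to these fibres. Let all other fibres be ordinary. Define $H$ by \eqref{eq:H} and \eqref{eq:match}. This matrix is normalized, has the stated entries, and does not depend on the type to be realized.

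\emph{The cores.} Let $1\le s\le n$, with $s$ even in case (a). We construct a core for $s$ with
\begin{equation}\label{eq:seedcore}
\mu\le|A|\le3Q^2,\qquad|Y_0|\le Q+25m^2.
\end{equation}
All reserved fibres belong to $Y_0$, and they are empty unless stated otherwise.

If $Q$ divides $s$, take the core of Lemma~\ref{lem:core}. It has $|A|\le\max(Q^2,20m^2)\le3Q^2$. Since $25m^2Q<L$, we can translate it in $Y$ so that it uses only ordinary fibres. This multiplies $F_0(a,b)$ by a sign that is $+1$ at $b=0$, so (C1)--(C3) are preserved.

If $Q$ does not divide $s$, use \eqref{eq:R} to choose $j$ with $|R_j|\equiv s\pmod Q$. Put $R_j$ in the fibre carrying $K^{(j)}$. The least nonnegative residue of $s-|R_j|$ modulo $P/2$ is a multiple of $Q$. In one ordinary fibre, put a set of that size which is a union of cosets of $\{(x_0,0,0):x_0\in\F^k\}$. Its transform is supported on $a_0=0$. So (C1) and (C3) hold with $A=A^*$. Condition (C2) holds because $F_0(0,b)\equiv\pm s\not\equiv0\pmod Q$, and $Q$ divides $P/2$.

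\emph{Counting.} By \eqref{eq:seedcore}, Lemma~\ref{lem:overlap} applies for large $m$, and
$$|A|L+\Delta=O(n/Q+mL+Q^6)=O(n^{6/7}).$$
So there is an absolute constant $C'$ such that every triple with all cells at least $C'n^{6/7}$ occurs, provided that $s$ is even in case (a). The cell condition excludes $O(n^{20/7})$ triples. The counts at the start of the proof now give both lower bounds.
\end{proof}

\section{Discussion}

These results refine several of the observations in \cite{LPJ}.
\begin{itemize}
\item \textbf{Real and complex gates.} The similarity reported there holds for the maximal class number, to leading order, when complex means quaternary. It fails for general complex entries. Sixth roots of unity allow an odd number of amplitudes to cancel, and the maximum doubles.
\item \textbf{Large classes.} There are $2^n-1$ inputs and only $O(n^3)$ types. Very large classes are thus unavoidable for every Hadamard matrix.
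\item \textbf{Dependence on phases.} Always $\kappa(H)\ge n$, since $s$ takes $n$ values. If the columns of $H$ are multiplied by independent uniform phases, then almost surely no subsum of a row vanishes, and $\kappa=n$. The class number is therefore far from invariant under the usual equivalence of Hadamard matrices.
\item \textbf{Convergence.} For $W_n$, the power of two dividing $s$ limits how far the number of states can shrink. Theorems~\ref{thm:pairs} and~\ref{thm:syl} show that this is essentially the only restriction away from the boundary. For example, a balanced input can have any number of outputs from $2^{16}m^7+2$ to $n$.
\end{itemize}

\section{Conclusion}

The isomorphism class of a TSS graph is determined by three integers. In order $2^m$ we have found which triples the Sylvester matrix realizes, apart from a vanishing fraction. We have also found the largest class numbers of real, quaternary and complex matrices to leading order, and the joint range of weight and Fourier sparsity up to a polylogarithmic factor.

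The constructions need large $m$. They do not give exact counts for the small matrices of \cite{LPJ}, and they do not replace the exact analysis of small supports in \cite{JM}. Two questions remain open. The first is the correct factor in Theorem~\ref{thm:pairs}(b), which lies between $m$ and $m^7$ in order of magnitude. The second is whether the upper bounds of Theorem~\ref{thm:max}, which hold in every order, are asymptotically attained in other orders as well.

\appendix
\section{Counting Admissible Triples}\label{app}

The value $t=n$ contributes $O(n)$ triples. Any other $t$ satisfies $n/2^j\le t<n/2^{j-1}$ for a unique $j\in\{1,\dots,m\}$. The condition $t\ge n/2^{v(s)}$ then says that $2^j$ divides $s$.

Put $r'=s-r$. The cells are nonnegative exactly when $(r,r')\in[0,t]\times[0,n-t]$. This rectangle contains $2^{-j}t(n-t)+O(n)$ integer points with $2^j\mid r+r'$, uniformly in $j$. Summing over $t$, the number of admissible triples is $\lambda n^3+O(n^2)$, where
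$$\lambda=\sum_{j\ge1}2^{-j}\int_{2^{-j}}^{2^{1-j}}\tau(1-\tau)\,d\tau=\sum_{j\ge1}\Big(\frac32\,8^{-j}-\frac73\,16^{-j}\Big)=\frac3{14}-\frac7{45}=\frac{37}{630}.$$

Convergent triples correspond to the part of the rectangle where $r+r'>t$. Its area is $nt-\frac32t^2$ for $t\le n/2$, and $\frac12(n-t)^2$ for $t\ge n/2$. The same count gives $\lambda'n^3+O(n^2)$ convergent admissible triples, where
$$\lambda'=\frac12\int_{1/2}^1\frac{(1-\tau)^2}2\,d\tau+\sum_{j\ge2}2^{-j}\int_{2^{-j}}^{2^{1-j}}\Big(\tau-\frac32\tau^2\Big)d\tau=\frac1{96}+\frac3{112}-\frac7{480}=\frac{19}{840}.$$

\end{document}
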